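# Testing entanglement in $\tau\tau$ final states at a Higgs factory without a known decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collider tests of local hidden variable theories in $H\to\tau^+\tau^-$ need the spin analyzing power $\alpha$ of the $\tau$ decay as an input. We remove this input for theories in which each $\tau$ carries a classical spin vector and the two decays follow an arbitrary, CP-symmetric law. Spin correlations alone can exclude such theories only for $\alpha<\sqrt3$. We prove that the absence of higher multipoles in the decay distribution excludes all of them except one, the deterministic model with $\alpha=3$. If the angular momentum along the decay axis is conserved, no model remains. In that case a model exists for a $\tau$ pair from a spin-0 parent if and only if the pair is not entangled. We also derive inequalities for finitely many measured moments. With an ideal detector, $3\times10^4$ events are expected to give $\alpha>2.19$ and to exclude all models that conserve angular momentum at 95% confidence level.

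## 1 Introduction

Bell's theorem [1] and the inequality of Clauser, Horne, Shimony and Holt (CHSH) [2] separate quantum mechanics (QM) from local hidden variable theories (LHVT). Collider experiments record only commuting momenta. Abel, Dittmar and Dreiner [3] therefore observed, using a construction of Kasday [4], that their data always admit an LHVT in which the decay directions are fixed in advance. Only restricted classes of LHVT can be tested.

Breuning, Bechtle, Desch and Grefe [5], building on [6, 7], proposed a CHSH test with $H\to\tau^+\tau^-$ at a future $e^+e^-$ Higgs factory. Their test uses the QM law for $\tau\to\pi\nu_\tau$, and they note that it is insensitive to LHVT with a different law. Bechtle et al. [8] then allowed an arbitrary law for a classical spin vector. They found that the outcome depends on the analyzing power $\alpha$, which can be as large as 3 and is usually obtained by assuming QM. Aguilar-Saavedra, Casas and Moreno [9] made the assumptions of this framework explicit and derived CHSH-type inequalities for it. They proposed to calibrate $\alpha$ in $D_s\to\tau\nu_\tau$, with further assumptions on neutrino helicities and meson spins. The inequalities in [8, 9] use first moments, which cannot exclude $\alpha\ge\sqrt3$.

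Pei et al. [10] excluded such models for hyperon pairs from spin-0 decays using CPT invariance and angular momentum conservation. They take the two spin vectors to be exactly antiparallel, which presupposes the absence of orbital angular momentum [9]. Other work allows general hidden variables but requires noncontextuality [11, 12] or analytic response functions [12].

We work in the framework of [8, 9] and impose no regularity on the decay law. Our first result also assumes nothing about the distribution of the spins. It raises the bound from $\alpha\ge\sqrt3$ to the maximal value $\alpha=3$, and we show that its version for noisy states is sharp. We then add the conservation of one component of the angular momentum, which makes the criterion of [5] independent of the decay law. Finally we estimate the sensitivity at a Higgs factory.

## 2 Methods

Let $\mathbf a=-\hat{\mathbf p}_{\pi^+}$ and $\mathbf b=\hat{\mathbf p}_{\pi^-}$, with each direction taken in the rest frame of the parent $\tau$. Components refer to the axes $\{\hat{\mathbf r},\hat{\mathbf n},\hat{\mathbf k}\}$ of [5], where $\hat{\mathbf k}$ is the $\tau^-$ direction in the $\tau\tau$ rest frame. QM predicts

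$$
\frac1\sigma\frac{d\sigma}{d\Omega_a\,d\Omega_b}=\frac{1+\mathbf B^+\!\cdot\mathbf a+\mathbf B^-\!\cdot\mathbf b+\mathbf a^TC\,\mathbf b}{16\pi^2},
\qquad C_{ij}=9\langle a_ib_j\rangle . \tag{1}
$$

For $H\to\tau\tau$ one has $\mathbf B^\pm=0$ and $C=R_0\equiv\mathrm{diag}(1,1,-1)$. The test in [5] is $\mathfrak m_{12}>1$, where $\mathfrak m_{12}$ is the sum of the two largest eigenvalues of $C^TC$ [13]. We write $\|C\|_1$ for the sum of the singular values of $C$. The distribution with $\mathbf B^\pm=0$ and $C=wR_0$ is said to have *visibility* $w$. It belongs to a Werner state [14], which is entangled for $w>1/3$ and has $\mathfrak m_{12}>1$ for $w>1/\sqrt2$.

We use Eq. (1) only as the data that an LHVT has to reproduce. Our assumptions on the LHVT are the following.

**(A) Spin vectors [8, 9].** The $\tau^\pm$ carry unit vectors $\mathbf s^\pm$ with an arbitrary joint distribution. Given these, the decays are independent of each other and of the production. Each decay depends only on the spin of its parent, in a rotationally invariant way.

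**(B) CP symmetry.** The cosines $\mathbf a\cdot\mathbf s^+$ and $\mathbf b\cdot\mathbf s^-$ follow the same law $f$. This law is any probability measure on $[-1,1]$. For the two-body decay, (B) is the CPT relation given in [8].

**(C) Angular momentum conservation.** In every event, $s^+_k+s^-_k=0$.

Assumption (C) is used only where stated. It expresses that a spin-0 parent has no angular momentum along $\hat{\mathbf k}$, and that the orbital angular momentum of the pair is perpendicular to $\hat{\mathbf k}$. The transverse spin components remain free.

Let $P_l$ be the Legendre polynomials and define $f_l=\int P_l\,df$ and $\alpha=3f_1$. Reversing both hidden spins changes $f_l$ into $(-1)^lf_l$ and has no observable effect, so we take $0\le\alpha\le3$. By the Funk–Hecke formula, every spherical harmonic $Y$ of degree $l$ satisfies

$$
\mathrm E[Y(\mathbf a)\mid \mathbf s^+]=f_l\,Y(\mathbf s^+),\qquad
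\mathrm E[Y(\mathbf b)\mid \mathbf s^-]=f_l\,Y(\mathbf s^-). \tag{2}
$$

In particular $C_{ij}=\alpha^2\langle s^+_is^-_j\rangle$ [8]. The matrices $\langle s^+_is^-_j\rangle$ fill exactly the unit ball of $\|\cdot\|_1$, which is the convex hull of the products of two unit vectors. Hence all that $C$ alone can imply is

$$
\alpha^2\ge\|C\|_1 . \tag{3}
$$

To go further, fix an orthogonal matrix $R$ and define

$$
D_l=\langle P_l(\mathbf a\cdot R\mathbf b)\rangle,\qquad
x_l=\langle P_l(\mathbf a\cdot R\mathbf s^-)\rangle,\qquad
\mu_l=\langle P_l(\mathbf s^+\!\cdot R\mathbf s^-)\rangle .
$$

Only the $D_l$ are measurable. The function $P_l(\mathbf a\cdot R\mathbf b)$ is a harmonic of degree $l$ in each argument, so Eq. (2) gives

$$
x_l=f_l\,\mu_l,\qquad D_l=f_l^2\,\mu_l . \tag{4}
$$

Under Eq. (1), every moment containing a harmonic of degree $l\ge2$ in $\mathbf a$ or $\mathbf b$ vanishes. Thus $D_1=\mathrm{Tr}(R^TC)/9$ and $D_l=0$ for $l\ge2$.

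We also need two elementary inequalities:

$$
f_2\ge P_2(f_1),\qquad 39f_1\le19+30f_2-10f_3 . \tag{5}
$$

The first is Jensen's inequality and holds for the $\mu_l$ as well. The second is the average of $(1-t)(5t-2)^2=19-39P_1+30P_2-10P_3\ge0$.

## 3 Results without detector effects

### 3.1 Only the deterministic model survives

**Result 1.** *Assume (A) and (B). Let $\xi_n$ be the largest zero of $P_{n+1}$. For every $n\ge1$ and every $R$,*

$$
\alpha\,\Big(1+\sum_{l=2}^{2n}(2l+1)\sqrt{|D_l|}\Big)\ \ge\ 9\,\xi_n\,|D_1| . \tag{6}
$$

*If the model reproduces a distribution of the form (1), then*

$$
\alpha\ge\|C\|_1 . \tag{7}
$$

*For $H\to\tau\tau$ there is exactly one such model. It has $\alpha=3$, $\mathbf a=\mathbf s^+$ and $\mathbf b=\mathbf s^-$.*

The reason is that $f_l$ enters $D_l$ twice. If $D_l$ vanishes, so does $x_l$. The hidden angle between $\mathbf a$ and $R\mathbf s^-$ then has a density that is linear in its cosine, and this density must be nonnegative.

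*Proof.* Since $|\mu_l|\le1$, Eq. (4) gives $x_l^2=|D_l||\mu_l|\le|D_l|$. Replacing $R$ by $-R$ if necessary, we may assume $x_1\ge0$. Consider the nonnegative polynomial

$$
T(t)\propto\Big[\frac{P_{n+1}(t)}{t+\xi_n}\Big]^2,\qquad T(t)=\sum_{l=0}^{2n}(2l+1)\,T_l\,P_l(t),
$$

normalized to $T_0=1$. The $T_l$ are the Legendre moments of the probability density $T/2$, so $|T_l|\le1$. The product $(t+\xi_n)T$ equals $P_{n+1}$ times a polynomial of degree $n$, so its integral vanishes. This gives $T_1=-\xi_n$. Therefore

$$
0\le\langle T(\mathbf a\cdot R\mathbf s^-)\rangle\le1-3\xi_nx_1+\sum_{l=2}^{2n}(2l+1)\sqrt{|D_l|}.
$$

Multiplying by $\alpha$ and using $\alpha x_1=3D_1$ yields Eq. (6).

For a distribution of the form (1) the sum vanishes. As $n\to\infty$ we have $\xi_n\to1$, so $\alpha\ge|\mathrm{Tr}(R^TC)|$. The maximum of the right-hand side over $R$ is $\|C\|_1$.

For $H\to\tau\tau$ we have $\|C\|_1=3$, so $f_1=1$ and $f$ is the point mass at 1. The decay directions then coincide with the spins, and the spins are distributed according to Eq. (1). This is the model of [3, 4], and it does reproduce the data. ∎

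For an entangled state with $\|C\|_1>1$, Eq. (7) is strictly stronger than Eq. (3). For $H\to\tau\tau$, a calibration as proposed in [9] no longer has to establish $\alpha<\sqrt3$. Any evidence that the decay is not deterministic is enough.

### 3.2 Sharpness of the bound

For visibility $w$, Eq. (7) reads $\alpha\ge3w$. Let $\alpha_{\min}(w)$ be the infimum of $\alpha$ over all models that satisfy (A) and (B) and reproduce this visibility.

**Result 2.** *The equality $\alpha_{\min}(w)=3w$ holds for $w=\frac13,\frac12,\frac23,1$. It also holds for a sequence $w_q=1-(\pi^2-8)/q^2+O(q^{-4})$, where $q$ runs over all sufficiently large integers with $q\equiv3\pmod 4$. Consequently $\alpha_{\min}(w)=3w+O\big((1-w)^{3/2}\big)$ as $w\to1$.*

*Proof.* Take the pair $(\mathbf s^+,R_0\mathbf s^-)$ to be rotationally invariant, with law $\mu$ for its relative cosine. Then $(\mathbf a,R_0\mathbf b)$ is also invariant, and its distribution is fixed by the $D_l$ for $R=R_0$. By Eq. (4), it suffices to find probability measures $f$ and $\mu$ with

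$$
f_1\mu_1=\tfrac13,\qquad f_l\mu_l=0\quad(l\ge2). \tag{8}
$$

The resulting model has $w=f_1$ and $\alpha=3w$. Equation (8) is a factorization problem in the convolution semigroup of zonal measures; see [15] for its general theory.

One solution pairs the point mass at 1 with the density $(1+t)/2$. Another is the pair of densities used by Kochen and Specker [16],

$$
h(t)=\mathbf 1_{t>0},\qquad g(t)=2t\,\mathbf 1_{t>0}. \tag{9}
$$

Here $h_1=\frac12$ and $g_1=\frac23$, while $h_l=0$ for even $l\ge2$ and $g_l=0$ for odd $l\ge3$. Using both pairs in both orders gives the four listed values.

For the sequence we use the classical identity [17]

$$
\frac{\sin(l+\frac12)\varphi}{l+\frac12}=\int_{\cos\varphi}^1\frac{P_l(t)\,dt}{\sqrt{2(t-\cos\varphi)}} .
$$

Let $\nu\ge0$ be a nonzero integrable function on $[0,\pi]$, and put $\hat\nu(x)=x^{-1}\int_0^\pi\nu(\varphi)\sin(x\varphi)\,d\varphi$. The identity shows that the numbers $\hat\nu(l+\frac12)/\hat\nu(\frac12)$ are the Legendre moments of a probability measure. We construct $f$ and $\mu$ in this way.

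*The decay law.* Put $\kappa=q/2$ and $\varepsilon=\pi/q$. Take $\nu_f=\sin\kappa\varphi$ on $[0,\varepsilon]$ and $\nu_f=0$ elsewhere. Then

$$
\hat\nu_f(x)=\frac{\cos\varepsilon x}{\kappa^2-x^2},
$$

which vanishes at the half-integers $x=j\kappa$ with $j=3,5,\dots$. Set $U=1/\hat\nu_f(\frac12)$ and $V=1/\hat\nu_f(\frac32)$. Expanding in $1/q$ gives $V-U=\pi^2/4-2+O(q^{-2})$. Hence $w_q\equiv f_1=U/V$ has the stated form.

*The source.* Define

$$
S(\varphi)=U\sin\tfrac{\varphi}{2}+V\sin\tfrac{3\varphi}{2}=\sigma\,(U+3V-4V\sigma^2),\qquad\sigma=\sin\tfrac\varphi2 .
$$

Define $G$ by $G=-S$ on $(\pi-\varepsilon,\pi+\varepsilon)$ and $G(\varphi+2\varepsilon)=-G(\varphi)$, and take $\nu_\mu=S+G$.

The function $G$ is even about $\pi$. Its Fourier series therefore contains only the functions $\cos[j\kappa(\varphi-\pi)]=\pm\sin j\kappa\varphi$ with odd $j$. Since $S(\pi+y)=U\cos\frac y2-V\cos\frac{3y}2$, the coefficient for $j=1$ is proportional to

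$$
\int_0^\varepsilon S(\pi+y)\cos\kappa y\,dy=\kappa\big[U\hat\nu_f(\tfrac12)-V\hat\nu_f(\tfrac32)\big]=0 .
$$

The functions $\sin(l+\frac12)\varphi$ are orthogonal on $[0,\pi]$. Thus $\mu_1=V/(3U)$, and for $l\ge2$ the moment $\mu_l$ can be nonzero only where $f_l=0$. This proves Eq. (8).

*Positivity.* It remains to show $\nu_\mu\ge0$ for large $q$. The function $S$ is concave in $\sigma$, with its maximum at $\sigma^2\le\frac13$. On $[\pi-\varepsilon,\pi+\varepsilon]$ it therefore lies between $S(\pi)=U-V>-2$ and $S(\pi\pm\varepsilon)=2$. Hence $|G|\le2$ everywhere. We check three intervals.

- On $(\pi-\varepsilon,\pi]$ we have $\nu_\mu=0$.
- On $[\varepsilon/4,\pi-\varepsilon]$ we have $S\ge2$ by concavity, because $S(\varepsilon/4)\sim\pi q/8$. So $\nu_\mu\ge0$.
- On $(0,\varepsilon/4]$ we have $S\ge0$. Since $(q-1)/2$ is odd, $G(\varphi)=S(\pi-\varepsilon+\varphi)$. This is positive, because $S(\pi+\eta\varepsilon)\to2-\frac{\pi^2}{4}(1-\eta^2)$ uniformly for $|\eta|\le1$, and the limit exceeds $0.9$ for $|\eta|\ge\frac34$.

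*Other visibilities.* For $w<w_q$, mix $f$ with the uniform law, giving $f$ the weight $\sqrt{w/w_q}$. This produces visibility $w$ with $\alpha=3\sqrt{ww_q}$. Consecutive values of $w_q$ differ by $O(q^{-3})$, which gives the last claim. ∎

### 3.3 Angular momentum conservation

We call the entries $C_{ij}$ with $i,j\in\{r,n\}$ the transverse block. Every $\tau$ pair from a spin-0 parent has zero total spin along $\hat{\mathbf k}$, so $C_{kk}=-1$. Its transverse block is a rotation times a number $\gamma\in[0,1]$, and $\mathfrak m_{12}=1+\gamma^2$. The state is entangled exactly when $\gamma>0$.

**Result 3.** *Consider models that satisfy (A), (B) and (C).*

*(a) For a state with $C_{kk}=-1$, such a model reproduces Eq. (1) if and only if $\mathfrak m_{12}\le1$, that is, if and only if the state is separable.*

*(b) If such a model reproduces any distribution of the form (1) with a nonzero transverse block, then $\|C\|_1\le19/13$. In particular, no model exists for visibility $w>19/39\approx0.487$.*

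*Proof.* Write $z=s^+_k=-s^-_k$, and let $i,j$ be transverse indices. For $l\ge2$, Eqs. (1) and (2) give

$$
0=\langle P_l(a_k)P_l(b_k)\rangle=(-1)^lf_l^2\,\langle P_l(z)^2\rangle .
$$

Hence, with probability one,

$$
f_l\,P_l(z)=0\qquad\text{for all }l\ge2. \tag{10}
$$

The function $a_iP_l'(a_k)$ is a harmonic of degree $l$. For $l\ge2$ we therefore also have

$$
0=\langle a_iP_l'(a_k)\,b_jP_l'(b_k)\rangle=(-1)^{l-1}f_l^2\,\big\langle P_l'(z)^2\,s^+_is^-_j\big\rangle . \tag{11}
$$

(a) Given $z$, the variable $a_k$ has Legendre moments $f_lP_l(z)$. By Eq. (10) its density is $(1+\alpha z\,a_k)/2$, so $\alpha|z|\le1$. On the other hand, $C_{kk}=-\alpha^2\langle z^2\rangle=-1$. It follows that $|z|=1/\alpha$ with probability one, and that $\alpha\ge1$.

If $\alpha=1$, both spins lie along $\hat{\mathbf k}$ and the transverse block vanishes. If $\alpha>1$, the law $f$ cannot be $(1+\alpha t)/2$, so $f_l\ne0$ for some $l\ge2$. By Eq. (10), $1/\alpha$ is a zero of $P_l$. All zeros of $P_l$ are simple, so $P_l'(z)^2$ is a nonzero constant. Equation (11) then gives $\langle s^+_is^-_j\rangle=0$. In both cases $\gamma=0$.

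Conversely, a state with $\gamma=0$ is a mixture of the two states with opposite spins along $\hat{\mathbf k}$. It is reproduced by $\mathbf s^+=-\mathbf s^-=\pm\hat{\mathbf k}$ and the law $(1+t)/2$.

(b) Since the transverse block is nonzero, $f_1\neq0$ and $\langle s^+_is^-_j\rangle\ne0$ for some $i,j$.

If $f_2\ne0$, then $z^2=\frac13$ by Eq. (10), and Eq. (11) gives $\langle s^+_is^-_j\rangle=0$. This is a contradiction.

If $f_3\ne0$, then $z^2\in\{0,\frac35\}$. The variable $y=5z^2-1=\frac23P_3'(z)$ then satisfies $y^2-y=2$. Equation (11) gives $\langle y^2s^+_is^-_j\rangle=0$. The vanishing of $\langle a_iP_3'(a_k)\,b_j\rangle$ gives $\langle y\,s^+_is^-_j\rangle=0$. Subtracting leads to the same contradiction.

Hence $f_2=f_3=0$, and Eq. (5) gives $\alpha\le19/13$. Equation (7) completes the proof. ∎

None of the three assumptions can be dropped for $H\to\tau\tau$.

- Without (C), the deterministic model of Result 1 reproduces the data.
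- Without (B), take $\mathbf s^+$ uniform and $\mathbf s^-=R_0\mathbf s^+$, and give the two leptons the two laws in Eq. (9).
- Without (A), let a shared random bit decide in each event which lepton uses which of these laws.

## 4 Sensitivity at a Higgs factory

An experiment can only bound finitely many moments. Equation (6) applies in that situation, but for moderate sample sizes it is better to use $l\le3$ directly. We set $R=R_0$ and define $Q=\langle P_2(a_k)\rangle$. The Standard Model values are $D_1=\frac13$, $D_2=D_3=Q=0$ and $C_{kk}=-1$.

**Result 4.** *Assume (A) and (B), and suppose that*

$$
D_1\ge0.326,\qquad D_2\le0.005,\qquad D_3\le0.005 . \tag{12}
$$

*Then $\alpha>2.19$. If in addition $|C_{kk}|\le1.26$ and $Q\ge-0.03$, then (C) is violated.*

*Proof.* Put $c=0.326$, $\delta=0.005$, $u=f_1$ and $m=c/u^2$. By Eq. (4) we have $m\le\mu_1\le1$, so $u\ge\sqrt c$. We exclude $u\le0.73$ in two steps.

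First let $\sqrt c\le u\le0.635$, so that $m>0.8$. Jensen's inequality gives $\mu_2\ge P_2(m)>0$. For $v\ge\frac12$ and $t\ge-1$,

$$
P_3(t)-P_3(v)-P_3'(v)(t-v)=\tfrac52(t-v)^2(t+2v)\ge0 .
$$

Averaging this with $v=\mu_1$ gives $\mu_3\ge P_3(\mu_1)\ge P_3(m)>0$. Equations (4) and (12) now bound $|f_2|$ and $|f_3|$, and Eq. (5) becomes

$$
39u-19\le\sqrt{2\delta}\left[\frac{30\,u^2}{\sqrt{3c^2-u^4}}+\frac{10\,u^3}{\sqrt{c\,(5c^2-3u^4)}}\right].
$$

The right-hand side is a power series in $u$ with nonnegative coefficients, so it is convex. At $u=\sqrt c$ the two sides are $3.27$ and $2.83$. At $u=0.635$ they are $5.765$ and $5.21$. The inequality fails at both ends, and hence on the whole interval.

Next let $0.635\le u\le0.73$. Then $u$ and $m$ both exceed $1/\sqrt3$, so

$$
D_2\ge P_2(u)^2P_2(m)=\tfrac18\,(3-u^{-2})^2\,(3c^2-u^4).
$$

The right-hand side is log-concave as a function of $u^2$. Its values at the two ends are $0.00528$ and $0.00550$. It therefore exceeds $\delta$ throughout, which contradicts Eq. (12). Thus $\alpha=3u>2.19$.

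Under (C), we have $\langle z^2\rangle=|C_{kk}|/\alpha^2$ and $Q=f_2\langle P_2(z)\rangle$. For $\alpha^2\ge\max(3,3|C_{kk}|)$, Eq. (5) then gives

$$
-Q\ \ge\ \frac{\alpha^2-3}{12}\left(1-\frac{3|C_{kk}|}{\alpha^2}\right).
$$

For $\alpha>2.19$ and $|C_{kk}|\le1.26$ the right-hand side exceeds $0.031$, which contradicts $Q\ge-0.03$. ∎

In the Standard Model, the variances per event of the estimators of $D_1$, $D_2$, $D_3$, $C_{kk}$ and $Q$ are $\frac29$, $\frac15$, $\frac17$, $8$ and $\frac15$. Suppose that $N=3\times10^4$ events are recorded and that the measured moments equal their expectation values.

The three conditions in Eq. (12) then hold with margins of $2.69$, $1.94$ and $2.29$ standard deviations. The conditions on $C_{kk}$ and $Q$ hold with more than 11. In the Gaussian approximation the one-sided tail probabilities add up to $4.1\%$. Both conclusions of Result 4 are therefore expected at 95% confidence level. With $N=2\times10^5$, every margin is at least five standard deviations. For comparison, Eq. (3) cannot give more than $\alpha\ge1.73$ with any number of events.

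Such samples require more than the $\pi\nu_\tau$ channel. For multi-pion decays, $\mathbf a$ and $\mathbf b$ can be taken to be the polarimeter directions, for which Eq. (1) holds unchanged [18]. This choice does not assume QM in the test. The polarimeters are fixed, rotationally covariant functions of the decay momenta, and their law $f$ remains arbitrary.

Ref. [5] expects $46\,000$ $H\to\tau\tau$ events in $5\ \mathrm{ab}^{-1}$. The one-, two- and three-pion modes account for about $55\%$ of $\tau$ decays, so $3\times10^4$ events correspond to roughly $11\ \mathrm{ab}^{-1}$. This estimate assumes an ideal detector and no background.

## 5 Comparison of $e^+e^-$ and $pp$ collisions

The test relies on the smallness of the higher multipoles, so it needs the whole angular distribution. At an $e^+e^-$ collider the $\tau$ rest frames can be reconstructed from the known initial state [5, 7].

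An angular resolution that is rotationally invariant, independent for the two leptons and equal for both charges needs no unfolding. It changes $f$, which is arbitrary anyway, and it lowers the visibility. Result 3(b) continues to exclude all models down to $w\approx0.49$. The test $\mathfrak m_{12}>1$, applied to the same uncorrected data, needs $w>0.71$. Anisotropic detector effects are not covered by this argument and must be corrected.

In $pp$ collisions, the trigger cuts on the visible transverse momenta remove parts of the angular range [5]. Such cuts generate higher multipoles of their own, and the moments in Eq. (12) would have to be extrapolated. The test is therefore better suited to a Higgs factory.

## 6 Conclusion

We have determined which CP-symmetric spin-vector LHVT are compatible with the predicted $H\to\tau\tau$ decay distribution. Only the deterministic model is, and it violates angular momentum conservation along the decay axis. With that conservation law, the criterion $\mathfrak m_{12}>1$ of [5] is necessary and sufficient for excluding these theories in spin-0 decays, whatever the decay law. No value of the analyzing power has to be assumed or calibrated.

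These results are consistent with the no-go theorem of [3], since theories that violate (A) or (B) can still reproduce the data. Two mathematical questions remain open: the value of $\alpha_{\min}(w)$ at general $w$, and whether models satisfying (C) exist for $\frac13<w\le\frac{19}{39}$. The next experimental step is to evaluate the moments of Section 4 with a detector simulation and backgrounds.

## References

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[3] S. A. Abel, M. Dittmar and H. Dreiner, Phys. Lett. B **280**, 304 (1992).

[4] L. Kasday, in *Foundations of Quantum Mechanics*, ed. B. d'Espagnat (Academic Press, 1971).

[5] C. Breuning, P. Bechtle, K. Desch and C. Grefe, *Prospects of measuring quantum entanglement in $\tau\tau$ final states at a future $e^+e^-$ Higgs factory*, arXiv:2409.20239.

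[6] M. Fabbrichesi, R. Floreanini and E. Gabrielli, Eur. Phys. J. C **83**, 162 (2023).

[7] M. M. Altakach, P. Lamba, F. Maltoni, K. Mawatari and K. Sakurai, Phys. Rev. D **107**, 093002 (2023).

[8] P. Bechtle, C. Breuning, H. K. Dreiner and C. Duhr, *A critical appraisal of tests of locality and of entanglement versus non-entanglement at colliders*, arXiv:2507.15947.

[9] J. A. Aguilar-Saavedra, J. A. Casas and J. M. Moreno, *Understanding Bell locality tests at colliders*, arXiv:2603.19389.

[10] J. Pei, L. Wu, T. Li and X. Hao, *Excluding local hidden variables in $\Lambda\bar\Lambda$ production: the incompatibility with angular-momentum conservation and CPT invariance*, arXiv:2601.15747.

[11] D. M. Fucci, A. C. Orthey Jr., A. J. Barr and C. G. Timpson, arXiv:2609.09294.

[12] I. Åsljung and R. Grabarczyk, *Testing the classicality of spin at particle colliders*, arXiv:2612.37750.

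[13] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A **200**, 340 (1995).

[14] R. F. Werner, Phys. Rev. A **40**, 4277 (1989).

[15] I. P. Trukhina, Zap. Nauchn. Sem. LOMI **87**, 143 (1979).

[16] S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Sec. 22.13.

[18] J. H. Kühn, Phys. Rev. D **52**, 3128 (1995).
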